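\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Kbar{\overline{K}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\cA{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand\Br{\mathrm{Br}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Eventually stable endomorphisms of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 37P05 (primary), 37P15, 37P55, 11R32, 11G50 (secondary)}

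\begin{abstract}
Let $f$ be an endomorphism of $\PP^N$ of degree $d \geq 2$ over a number field $K$. A pair $(f,\alpha)$ is eventually stable if the fibers of the iterates $f^n$ over $\alpha$ have a bounded number of irreducible components over $K$. Suppose that $f$ is indecomposable and is congruent to the $d$th power map modulo one prime not dividing $d$. We prove that $(f,\alpha)$ is then eventually stable if and only if $\alpha$ lies on no proper periodic subvariety. We deduce that in every dimension and every degree, a positive proportion of endomorphisms are eventually stable at all non-periodic algebraic points. For the same maps, when $N \geq 2$ and $d^N>4$, we show that at every point with infinite orbit the deep layers of the arboreal Galois representation are as large as possible up to signs. In particular its image has Hausdorff dimension one. The proofs apply equidistribution of small points to the Galois closure of an iterate.
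\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let $f:\PP^N\to\PP^N$ be an endomorphism over $K$ given by forms of degree $d\geq 2$. Throughout we write $m=d^N$ for the number of preimages of a general point. The first question about the Galois action on the iterated preimages of a point is whether it is close to transitive. Jones and Levy \cite{JL} studied this for $N=1$, and their definition carries over to any dimension.

\begin{definition}
Let $\alpha\in\PP^N(K)$. The pair $(f,\alpha)$ is \textbf{eventually stable} if the number of $K$-irreducible components of the cycle $(f^n)^*\alpha$, counted with multiplicity, is bounded as $n$ grows.
\end{definition}

The property is unchanged by finite extension of $K$ (Proposition \ref{char}), so it makes sense for all $\alpha\in\PP^N(\Kbar)$. Jones and Levy conjectured that for $N=1$ it holds at every non-periodic point. They proved this for maps with purely inseparable good reduction at some prime, a condition which forces $d$ to be a prime power. Tucker and Zhu \cite{TZ} have since shown that the conjecture needs an exception: $(z^6,-1)$ is not eventually stable. The problem in higher dimension is raised in \cite[Section 19]{trends}, and the finer problem of the size of the Galois group in \cite{BDGHT}.

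Our main result settles eventual stability at every base point for a class of maps that exists in all dimensions and degrees. We say that $f$ has \textit{power reduction} if there is a prime $\p\nmid d$ of $K$ for which one can write $f=(f_0:\cdots:f_N)$ with $\p$-integral forms satisfying
$$f_i\equiv x_i^d \pmod{\p}\qquad (0\leq i\leq N).$$
We call $f$ \textit{indecomposable} if the extension $\Kbar(\PP^N)/f^*\Kbar(\PP^N)$ has no proper intermediate field. Equivalently, the geometric monodromy group of $f$ is primitive. This is true of a general endomorphism. A \textit{periodic subvariety} is an irreducible closed subvariety $Z$ over $\Kbar$ with $f^r(Z)=Z$ for some $r\geq1$.

\begin{theorem}\label{main}
Let $f$ be an indecomposable endomorphism of $\PP^N$ with power reduction, and let $\alpha\in\PP^N(\Kbar)$. Then $(f,\alpha)$ is eventually stable if and only if $\alpha$ lies on no periodic subvariety other than $\PP^N$.
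\end{theorem}

For instance, if $p\nmid d$ is prime, then $z^d+pz$ has monodromy group $S_d$, and so it is eventually stable at every non-periodic point. The example of Tucker and Zhu shows that indecomposability cannot be omitted.

Order the endomorphisms of degree $d$ by the height of their coefficient vector in projective space. For a positive proportion of them, the statement conjectured by Jones and Levy holds without change in every dimension.

\begin{theorem}\label{proportion}
For every number field $K$, every $N\geq1$ and every $d\geq2$, there is a set $\mathcal E$ of endomorphisms of $\PP^N$ of degree $d$ over $K$, of positive lower density, with the following property. If $f\in\mathcal E$ and $\alpha\in\PP^N(\Kbar)$ is not periodic, then $(f,\alpha)$ is eventually stable.
\end{theorem}

Eventual stability is usually sought as a first step towards showing that an arboreal Galois representation has large image. We are able to take that second step as well. For $\alpha\in\PP^N(K)$ put $T_n=f^{-n}(\alpha)\subset\PP^N(\Kbar)$ and $K_n=K(T_n)$. The sets $T_n$ are the levels of a rooted tree $T$, in which the children of $y$ are the points of $f^{-1}(y)$. When each vertex of level $n$ has $m$ children, $\Gal(K_{n+1}/K_n)$ is a subgroup of $S_m^{T_n}$.

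\begin{theorem}\label{image}
Let $N\geq2$ and $(N,d)\neq(2,2)$. The set $\mathcal E$ can be chosen so that the following holds over $K$ and over each of its finite extensions. Let $f\in\mathcal E$, let $\alpha\in\PP^N(K)$ have infinite forward orbit, and let $k\geq1$. Then for all large $n$, the group $\Gal(K_{n+1}/K_n)$ contains every element of $S_m^{T_n}$ that is even on $f^{-(k+1)}(w)$ for each $w\in T_{n-k}$. In particular,
$$A_m^{T_n}\subseteq\Gal(K_{n+1}/K_n)\quad\text{for all large $n$,}
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\log [K_n:K]}{\log\#\Aut(T_{\leq n})}=1.$$
\end{theorem}

Here are two consequences, which we prove in Section \ref{applications}.

\begin{corollary}\label{subvarieties}
Let $f\in\mathcal E$, and let $Z\subset\PP^N$ be any $K$-irreducible subvariety of positive dimension. The number of $K$-irreducible components of $(f^n)^*Z$, counted with multiplicity, is bounded as $n$ grows.
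\end{corollary}

\begin{corollary}\label{primes}
With $f$ and $\alpha$ as in Theorem \ref{image}, the primes of $K$ modulo which $\alpha$ is periodic have density zero.
\end{corollary}

These results are unconditional, but they have limits. We do not prove eventual stability for arbitrary maps, even when $N=1$, and the density of our set $\mathcal E$ is small. Theorem \ref{image} also stops short of finite index in $\Aut(T)$. The only remaining obstruction is a possible supply of relations among sign characters, that is, among discriminants modulo squares.

The proof in \cite{JL} generalizes Eisenstein's criterion, so that a single local Galois group already acts with boundedly many orbits. That cannot work here. If $\alpha$ has $\p$-unit coordinates, the orbits of a decomposition group at $\p$ on $T_n$ have size $O(d^n)$, while $T_n$ has $d^{Nn}$ points. What the prime $\p$ does provide is one non-trivial permutation of the preimages of each deep vertex $\beta$. This permutation can be recognized by strict $\p$-adic inequalities, and the same inequalities serve for all conjugates of $\beta$ over a fixed number field. We lift $\beta$ to the Galois closure of $f$ and apply Yuan's equidistribution theorem there. The limit measure is invariant under the monodromy group. Hence the Galois group of $f^{-1}(\beta)$ over $K(\beta)$ contains the whole conjugacy class of our permutation, and therefore a non-trivial normal subgroup of the monodromy group.

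\section{Characterizations of eventual stability in higher dimension}\label{characterizations}

We shall need pairs of points as well as points. So let $s\in\{1,2\}$, let $X=(\PP^N)^s$, and let $F:X\to X$ act by $f$ on each factor. This is a finite flat map of degree $m^s$. A \textit{branch} over $a\in X(K)$ is a sequence $(\beta_n)_{n\geq0}$ in $X(\Kbar)$ with $\beta_0=a$ and $F(\beta_{n+1})=\beta_n$. We write $G_L$ for the absolute Galois group of a field $L$. The first proposition is the analogue of \cite[Proposition 2.1]{JL}.

\begin{proposition}\label{char}
For $a\in X(K)$, these conditions are equivalent.
\begin{enumerate}
\item[$(a)$] $(F,a)$ is eventually stable.
\item[$(b)$] Each branch over $a$ satisfies $[K(\beta_{n+1}):K(\beta_n)]=m^s$ for all large $n$.
\item[$(c)$] Condition $(b)$ holds with a threshold independent of the branch.
\item[$(d)$] For some $c>0$, we have $[K(\beta):K]\geq c\,m^{sn}$ for all $n$ and all $\beta\in F^{-n}(a)$.
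\end{enumerate}
They are invariant under finite extension of $K$, and they imply that $G_K$ has finitely many orbits on the set of branches.
\end{proposition}

\begin{proof}
The pullback of a closed point $P$ is $\sum e_iP_i$, where $\sum e_i[K(P_i):K(P)]=m^s$. So the number of components of $(F^n)^*a$ never decreases with $n$, and it stays the same exactly when all the degrees at that step equal $m^s$. This gives $(a)\Leftrightarrow(c)$. The implications $(c)\Rightarrow(d)\Rightarrow(b)$ are immediate.

If a branch has degree $m^s$ at every step from $\beta_n$ on, then all branches through $\beta_n$ are conjugate to it and have the same property. Compactness of the space of branches now gives $(b)\Rightarrow(c)$, and also the finiteness of the number of orbits. Finally, $(d)$ is invariant under finite extension.
\end{proof}

\begin{lemma}\label{zero}
Let $V\subset X$ be a hypersurface over $K$ whose equation has degree less than $d^j$ on each factor. If $[K(\beta):K(F^j(\beta))]=m^{sj}$, then $\beta\notin V$.
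\end{lemma}

\begin{proof}
The fiber of $F^j$ through $\beta$ consists of $m^{sj}$ distinct conjugates of $\beta$, so it is enough to show that $V$ does not contain it. A reduced fiber of $f^j$ is a complete intersection of $N$ forms of degree $d^j$. These forms generate its homogeneous ideal, so no non-zero form of smaller degree vanishes on it. For $s=2$, apply this to one factor at a time.
\end{proof}

\begin{lemma}\label{closure}
The Zariski closure of a branch is the union of one cycle of periodic subvarieties.
\end{lemma}

\begin{proof}
The closure $Z$ of $\{\beta_j:j\geq n\}$ is independent of $n$ for large $n$. Since $F$ is a closed map, $F(Z)=Z$. Hence $Z$ contains the whole branch, and $F$ permutes the components of $Z$. One component contains $\beta_n$ for infinitely many $n$, and its cycle then contains every $\beta_n$.
\end{proof}

\begin{proposition}\label{necessary}
If $\alpha$ lies on a periodic subvariety other than $\PP^N$, then $(f,\alpha)$ is not eventually stable.
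\end{proposition}

\begin{proof}
The union $Z$ of the cycle of that subvariety satisfies $f(Z)=Z$, so it contains a branch over $\alpha$. It also lies in a hypersurface defined over $K$. By Lemma \ref{zero}, this branch violates condition $(b)$ of Proposition \ref{char}.
\end{proof}

Equidistribution gives no information about points on an exceptional hypersurface. The next result shows that this does no harm.

\begin{proposition}\label{bootstrap}
Let $(\beta_n)$ be a Zariski dense branch. Suppose there are $k\geq1$ and a hypersurface $V$ over $K$ such that
$$\beta_n\notin V\quad\Longrightarrow\quad[K(\beta_{n+k}):K(\beta_{n+k-1})]=m^s.$$
Then $[K(\beta_{n+1}):K(\beta_n)]=m^s$ for all large $n$.
\end{proposition}

\begin{proof}
Take $j$ as in Lemma \ref{zero}. By density there is $n$ with $\beta_n\notin\bigcup_{i=0}^{j+k}F^i(V)$. Then none of $\beta_n,\ldots,\beta_{n+j+k}$ is in $V$. Let $\nu>n+j+k$, and suppose that $\beta_i\notin V$ for $n\leq i<\nu$. The hypothesis, applied for $\nu-j-k<i\leq\nu-k$, gives $[K(\beta_\nu):K(\beta_{\nu-j})]=m^{sj}$. So $\beta_\nu\notin V$ by Lemma \ref{zero}. By induction the branch never returns to $V$.
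\end{proof}

\section{Applications and earlier results}\label{applications}

\subsection{Preimages of subvarieties}

Eventual stability of subvarieties of $\PP^N$ is the subject of \cite[Question 19.10]{trends}. Because Theorem \ref{proportion} applies at every non-periodic point, it covers all subvarieties at once.

\begin{proof}[Proof of Corollary \ref{subvarieties}]
Periodic points have bounded height, so $Z$ has a smooth non-periodic point $\alpha$, defined over some number field $L\supseteq K$. By Theorem \ref{proportion} there is $c>0$ with $[L(\beta):L]\geq c\,m^n$ for all $\beta\in f^{-n}(\alpha)$. Write $(f^n)^*Z=\sum e_iZ_i$, so that $\sum e_i\deg(Z_i/Z)=m^n$. Each $Z_i$ contains a point above $\alpha$ together with its conjugates over $L$. Since $Z$ is normal at $\alpha$, this gives $\deg(Z_i/Z)\geq c\,m^n$. Hence $\sum e_i\leq1/c$.
\end{proof}

\subsection{Heights and integral points}

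Let $\hat h_f$ be the canonical height. Suppose that $(f,\alpha)$ is eventually stable and that $\alpha$ has infinite orbit. Then condition $(d)$ of Proposition \ref{char} gives $c'>0$ such that
$$\hat h_f(\beta)\geq c'\,[K(\beta):K]^{-1/N}$$
for all iterated preimages $\beta$ of $\alpha$. This is an inequality of Lehmer type, and its exponent is optimal. For $N=1$, Theorem \ref{main} also implies Sookdeo's conjecture \cite{sookdeo} on integral points in backward orbits for all indecomposable maps with power reduction. The deduction is the one in \cite[Section 3.1]{JL}.

\subsection{Periodicity modulo primes}

The passage from large Galois groups to sets of primes of density zero goes back to Odoni \cite{odoni}. The following is a variant of the probabilistic argument of Jones \cite{jones}.

\begin{proof}[Proof of Corollary \ref{primes}]
Let $\chi_n(\sigma)$ be the number of fixed points of $\sigma\in G_K$ on $T_n$, and give $G_K$ its Haar probability measure. If $\alpha$ is periodic modulo a prime, then it has an $n$th preimage over the residue field. So for fixed $n$, all but finitely many of these primes have a Frobenius element with $\chi_n>0$. By Chebotarev's theorem it is enough to show that $\Pr(\chi_n>0)\to0$.

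The mean of $\chi_n$ is the number of orbits on $T_n$, which is at most a constant $C$. Thus $\Pr(\chi_n>b)\leq C/b$ for every $b\geq1$. Both cosets of $A_m$ in $S_m$ contain elements without fixed points, so for large $n$ Theorem \ref{image} gives
$$\Pr(\chi_n>0,\ \chi_{n+1}=0)\geq(2/m!)^b\,\Pr(0<\chi_n\leq b).$$
The events on the left are disjoint, so $\Pr(0<\chi_n\leq b)\to0$. Now let $b\to\infty$.
\end{proof}

\subsection{Earlier results}

In dimension one, two results should be mentioned besides \cite{JL}. Ingram \cite{ingram} treats monic polynomials and base points that escape to infinity at a prime not dividing $d$. Hamblen, Jones and Madhu \cite{HJM} treat $z^d+c$ at the base point $0$ when $c$ has positive valuation somewhere. Their hypothesis is the closest to ours, and it ties the base point to a totally ramified fixed point of the reduction. For maps that come from algebraic groups one has Kummer theory \cite{ribet}, and the power maps of $\PP^1$ are worked out completely in \cite{TZ}.

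In higher dimension, Ji, Song and Xie \cite{JSX} study abelian points in backward orbits, and Xie \cite{xie} studies the Zariski closures of backward orbits under lifts of Frobenius. Fakhruddin \cite{fakh2} showed that the generic endomorphism of $\PP^N$ has no periodic subvarieties of intermediate dimension. The monodromy of finitely many iterates of a general endomorphism is studied by Y.~Zhang \cite{yzhang}. We need statements of both kinds for all iterates of maps defined over a given number field, and we prove them in Section \ref{existence}. Applying equidistribution on an auxiliary variety is an idea from the proofs of the Bogomolov conjecture by Ullmo \cite{ullmo} and S.~Zhang \cite{szhang}.

\section{Proofs of the main theorems}

We keep the notation $X$, $F$, $s$ of Section \ref{characterizations}. Let $\Gamma_k$ be the geometric monodromy group of $f^k$, so that the geometric monodromy group of $F^k$ is $\Gamma_k^s$. The group $\Gamma_k$ is contained in the automorphism group $W_k$ of the $m$-ary rooted tree of depth $k$.

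\subsection{The local Galois action}

Suppose that $f$ has power reduction at $\p$. Let $p$ be the residue characteristic and $\varpi$ a uniformizer of $K_\p$, and write $f_i=x_i^d+\varpi g_i$. Let $E$ be an algebraically closed valued extension of $K_\p$, with maximal ideal $\mathfrak m$. Put
$$\cA=\{x\in\PP^N:\ \min_i|x_i|>|\varpi|\max_i|x_i|\},\qquad R=E^*/(1+\mathfrak m).$$
For $x\in\cA(E)$, let $[x]\in R^N$ be the class of the vector of affine coordinates $(x_1/x_0,\ldots,x_N/x_0)$. Since $p\nmid d$, the $d^k$-torsion of $R$ is $\mu_{d^k}$.

\begin{lemma}\label{roots}
If $x\in\cA(E)$, then $f^{-1}(x)\subset\cA(E)$, and $y\mapsto[y]$ is a bijection from $f^{-1}(x)$ to the set of $d$th roots of $[x]$ in $R^N$.
\end{lemma}

\begin{proof}
Scale so that $\max|x_i|=1$, and choose $r_i$ with $r_i^d=x_i$. Under the substitution $y_i=r_iu_i$, the equations $f_i(y)=x_i$ become
$$u_i^d+(\varpi/x_i)\,g_i(r_0u_0,\ldots,r_Nu_N)=1.$$
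These reduce to $u_i^d=1$. By Hensel's lemma, there is a solution congruent to each element of $\mu_d^{N+1}$. The resulting points lie in $\cA$, and their classes include all $d^N$ roots of $[x]$. Since $x$ has at most $d^N$ preimages, the lemma follows.
\end{proof}

For $x\in\cA^s$ we may therefore identify $F^{-k}(x)$ with the set of $d^k$th roots of $[x]\in R^{sN}$. In particular $x$ is not a critical value of $F^k$, and $\mu_{d^k}^{sN}$ acts on $F^{-k}(x)$ by multiplication.

\begin{lemma}\label{local}
Let $(z_n)_{n\geq0}$ be a branch in $\cA^s(\overline{K_\p})$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(I)] Each of the $s$ components of $z_0$ has an affine coordinate that is not a unit.
\item[(II)] All affine coordinates of $z_0$ are units, and for large $n$ no component of $[z_n]\in(\overline{\F}_p^{\,*})^{sN}$, viewed as an $s$-tuple, has order prime to $d$.
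\end{enumerate}
Then there are cyclic groups $C_k\subset\mu_{d^k}^{sN}$, for $k\geq1$, with these properties.
\begin{enumerate}
\item $C_1\neq1$ and $C_{k+1}^d=C_k$. For large $k$, the projection of $C_k$ to each of the $s$ factors $\mu_{d^k}^N$ is non-trivial.
\item Let $L$ be a finite extension of $K_\p(z_0,\mu_{d^{k+1}})$. There is $n_1$ such that, for each iterated preimage $x$ of $z_{n_1}$ and each $t\in C_k$, some element of $G_{L(x)}$ acts on $F^{-k}(x)$ as multiplication by $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{roots}, an element of $G_L$ fixes an iterated preimage $x$ of $z_0$ as soon as it fixes $[x]$.

In case (I), let $v$ be the valuation with $v(L^*)=\Z$. The vector of valuations of $[z_0]$ is $rb$, where $r\in\Q^*$ and $b\in\Z^{sN}$ is a primitive vector independent of $L$. Each of the $s$ blocks of $b$ is non-zero, so the groups $C_k=\{\zeta^b:\zeta\in\mu_{d^k}\}$ satisfy (1).

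An element of the inertia group of $L$ acts on $R$ by $u\mapsto\psi(v(u))u$ for a homomorphism $\psi:\Q/\Z\to\overline{\F}_p^{\,*}$, and every such $\psi$ occurs. Choose $n_1$ so that the order of $r/d^{n+k}$ in $\Q/\Z$ is divisible by $d^k$ for all $n\geq n_1$. Let $n\geq n_1$, let $x\in F^{-n}(z_0)$, and let $\zeta\in\mu_{d^k}$. We can choose $\psi$ with $\psi(r/d^{n+k})=\zeta$, and then $\psi(r/d^n)=1$. The corresponding element of inertia fixes $[x]$ and multiplies its $d^k$th roots by $\zeta^b$.

In case (II), let $\Omega$ be the increasing union of the cyclic groups generated by the $[z_n]$. Let $\mathcal P$ be the set of primes $\ell\mid d$ that divide the order of some $[z_n]$, and let $d'=\prod_{\ell\in\mathcal P}\ell^{v_\ell(d)}>1$. Once $\ell$ divides the order of an element, taking any $d$th root raises the $\ell$-adic valuation of the order by $v_\ell(d)$. Hence $\Omega$ has a unique subgroup $C_k$ of order $(d')^k$. These groups exhaust the $\ell$-primary parts of $\Omega$ for $\ell\mid d$, and so they satisfy (1).

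Let $q$ be the size of the residue field of $L$. Then $q-1$ is divisible by $d^{k+1}$ and by the order of $[z_0]$. Choose $n_1$ with $v_\ell(\ord[z_{n_1}])\geq v_\ell(q-1)$ for all $\ell\in\mathcal P$. Let $x$ be an iterated preimage of $z_{n_1}$, let $e$ be the order of $[x]$, and let $Q>1$ be the least power of $q$ congruent to $1$ modulo $e$. The part of $e$ prime to $d$ divides $q-1$. For $\ell\mid d$ we have $v_\ell(q^j-1)=v_\ell(q-1)+v_\ell(j)$. It follows that
$$v_\ell(Q-1)=v_\ell(e)\qquad(\ell\in\mathcal P).$$
A lift $\sigma\in G_L$ of the $Q$-power Frobenius fixes $[x]$. It multiplies every $d^k$th root of $[x]$ by $[x]^{(Q-1)/d^k}$, an element whose order is divisible by $(d')^k$. The cyclic group generated by $[x]$ contains $[z_{n_1}]$, and hence contains $C_k$. So the powers of $\sigma$ realize all of $C_k$.
\end{proof}

\subsection{From one element to a normal subgroup}

We use Yuan's equidistribution theorem \cite[Theorem 3.1]{yuan}. Let $Y$ be a projective variety over a number field, and let $\overline{\mathcal L}$ be an ample line bundle on $Y$ with a semipositive adelic metric. A sequence of algebraic points is \textit{generic} if each proper closed subvariety contains only finitely many of its terms. Suppose that the heights of a generic sequence tend to the height of $Y$. The theorem states that at every place $v$, the Galois orbits of its terms equidistribute in the Berkovich space $Y^{\mathrm{an}}_{\C_v}$ towards the measure $c_1(\overline{\mathcal L})_v^{\dim Y}/\deg_{\mathcal L}Y$ of \cite{CL}.

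The action of $\Gamma_k^s$ on an unramified fiber of $F^k$ is defined up to conjugation in $\Gamma_k^s$. So each normal subgroup of $\Gamma_k^s$ gives a well-defined group of permutations of that fiber.

\begin{proposition}\label{key}
Suppose that $f$ has power reduction. Let $\alpha\in\PP^N(K)$, and let $(\beta_n)$ be a Zariski dense branch of $F$ over $(\alpha,\ldots,\alpha)$. For each $k\geq1$ there are $\rho\in\Gamma_k^s$ and a hypersurface $V\subset X$ over $K$, containing the critical values of $F^k$, with these properties.
\begin{enumerate}
\item If $\beta_n\notin V$, then the Galois group of $F^{-k}(\beta_n)$ over $K(\beta_n)$ contains the normal closure of $\rho$ in $\Gamma_k^s$.
\item The element $\rho$ acts non-trivially on level $1$. If $k$ is large, then each of its $s$ components acts non-trivially on level $k-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $\mathcal O(1,\ldots,1)$ the canonical adelic metric of $F$, and call the result $\overline{\mathcal L}$. Then $X$ has height zero, and the height of $\beta_n$ tends to zero. Since $F$ has good reduction at $\p$, the measure of $\overline{\mathcal L}$ at a place above $\p$ is the Dirac mass at the Gauss point. This point lies in the open set $\cA^s\subset X^{\mathrm{an}}$. Note also that $X$ has only countably many subvarieties over $\Kbar$, so every Zariski dense set of the $\beta_n$ contains a generic subsequence.

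\smallskip\noindent\textbf{Step 1: the embedding.} We find an embedding $\Kbar\to\overline{K_\p}$ over $K$ and an index $n_0$ such that Lemma \ref{local} applies to $(\beta_{n_0+n})_{n\geq0}$.

Suppose that $\alpha$ reduces into a coordinate hyperplane. Then so do all its iterated preimages. By equidistribution on $X$, some conjugate of some $\beta_{n_0}$ lies in $\cA^s$, and we are in case (I).

Otherwise all iterated preimages of $\alpha$ have unit affine coordinates. Fix an embedding. By Lemma \ref{roots}, at most one branch of $f$ over $\alpha$ has all its classes of order prime to $d$. Each component of $(\beta_n)$ is an infinite set of bounded height, so by Northcott's theorem its stabilizer in $G_K$ has infinite index. The elements of $G_K$ that carry some component to the exceptional branch therefore have measure zero. Composing the embedding with any other element puts us in case (II).

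\smallskip\noindent\textbf{Step 2: the Galois closure.} Fix $k$ and a generator $t$ of $C_k$. Let $X^\circ$ be the complement of the critical values of $F^k$, and let $I$ be a set with $m^{sk}$ elements. The bijections $w:I\to F^{-k}(x)$, for $x\in X^\circ$, are the points of a finite \'etale cover of $X^\circ$. Let $Y^\circ$ be one of its geometric components. The stabilizer $\Gamma\subset\Sym(I)$ of $Y^\circ$ is the monodromy group $\Gamma_k^s$. It acts simply transitively on the fibers of $Y^\circ\to X^\circ$, by $w\mapsto w\gamma$.

Enlarging $K$ only makes (1) harder to satisfy, since we may replace $V$ by the union of its conjugates. First enlarge $K$ so that $Y^\circ$, $\beta_{n_0}$ and the elements of $\mu_{d^{k+1}}$ are defined over it. Apply Lemma \ref{local}(2) to the completion of $K$ given by our embedding, and then adjoin the resulting point $\beta_{n_0+n_1}$ to $K$ as well.

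For $w\in Y^\circ(\Kbar)$ above $x$, put
$$D(w)=\{w^{-1}\sigma w:\sigma\in G_{K(x)}\}\subseteq\Gamma.$$
This is the Galois group of the fiber over $x$. It is unchanged when $w$ is replaced by a conjugate over $K$. If $x\in\cA^s$, put also $\tau(w)=w^{-1}tw\in\Sym(I)$. For $n>n_0+n_1$, every conjugate of $\beta_n$ over $K$ is an iterated preimage of $\beta_{n_0+n_1}$. So if $w_n\in Y^\circ(\Kbar)$ lies above $\beta_n$, Lemma \ref{local} gives
\begin{equation}\label{allconj}
\tau(w)\in D(w_n)\quad\text{for every conjugate $w$ of $w_n$ over $K$.}
\end{equation}

\smallskip\noindent\textbf{Step 3: equidistribution.} Let $\pi:Y\to X$ be the normalization of $X$ in the function field of $Y^\circ$. Since $\pi$ is finite, $\pi^*\overline{\mathcal L}$ is ample and semipositive, and $Y$ has height zero by the projection formula. Let $\mu$ be the measure of $\pi^*\overline{\mathcal L}$ at the place given by our embedding. The group $\Gamma$ acts on $Y$ and preserves $\pi^*\overline{\mathcal L}$, so it preserves $\mu$. Moreover $\pi_*\mu$ is the Dirac mass at the Gauss point.

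For $\rho\in\Sym(I)$, let $U_\rho$ be the set of points $w\in\pi^{-1}(\cA^s)\subset Y^{\mathrm{an}}$ at which
$$|w(\rho(i))_j-t_j\,w(i)_j|<|w(i)_j|\qquad(i\in I,\ 1\leq j\leq sN).$$
Here the subscript $j$ selects an affine coordinate. These inequalities say that $\tau(w)=\rho$. The sets $U_\rho$ are open, and by Lemma \ref{roots} they partition $\pi^{-1}(\cA^s)$. Choose $\rho$ with $\mu(U_\rho)>0$. Since $U_\rho\gamma=U_{\gamma^{-1}\rho\gamma}$, we have
$$\mu(U_{\gamma^{-1}\rho\gamma})>0\qquad\text{for every }\gamma\in\Gamma.$$

Along any generic subsequence of $(\beta_n)$, the points $w_n$ are generic in $Y$ and their heights tend to zero. By Yuan's theorem, each of the open sets $U_{\gamma^{-1}\rho\gamma}$ eventually contains a conjugate of $w_n$. By \eqref{allconj}, the group $D(w_n)$ then contains every $\gamma^{-1}\rho\gamma$. In particular $\rho\in\Gamma$. The $\beta_n$ for which the conclusion of (1) fails thus contain no generic subsequence, and so they lie in a hypersurface.

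Finally, multiplication by $t$ on $F^{-k}(x)$ induces multiplication by $t^{d^{k-j}}$ on $F^{-j}(x)$, and $t^{d^{k-j}}$ generates $C_j$. So (2) follows from Lemma \ref{local}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\alpha\in\PP^N(K)$. One direction is Proposition \ref{necessary}. Suppose that $\alpha$ lies on no proper periodic subvariety. By Lemma \ref{closure}, every branch $(\beta_n)$ over $\alpha$ is Zariski dense. Apply Proposition \ref{key} with $s=k=1$. A non-trivial normal subgroup of a primitive group is transitive, so $[K(\beta_{n+1}):K(\beta_n)]=m$ whenever $\beta_n\notin V$. Propositions \ref{bootstrap} and \ref{char} finish the proof.
\end{proof}

\subsection{The image of the arboreal representation}

\begin{theorem}\label{imagegeneral}
Suppose that $m\geq5$ and $m\neq6$. Suppose that $f$ has power reduction, that $\Gamma_k=W_k$ for all $k$, and that $f$ has no periodic subvariety $Z$ with $0<\dim Z<N$. Then the conclusions of Theorem \ref{image} hold for every $\alpha\in\PP^N(K)$ with infinite forward orbit.
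\end{theorem}

\begin{proof}
Let $G$ be the image of $G_K$ in $\Aut(T)$. Write $G_y$ and $G_{y,y'}$ for the subgroups fixing the indicated vertices, and $G(n)$ for the subgroup fixing all of $T_n$. Put $M_n=\Gal(K_{n+1}/K_n)$.

We use two facts about finite groups. The first is that $A_m^{m^{k-1}}$ is a minimal normal subgroup of $W_k$, and is not centralized by any element that moves a vertex of level $k-1$. The second is Scott's lemma \cite[p.~328]{scott}: a subdirect product of copies of a non-abelian simple group is a product of diagonal subgroups, one for each block of a partition of the factors.

\smallskip\noindent\textbf{Step 1: one deep vertex.} The point $\alpha$ lies on no proper periodic subvariety. So all its branches are Zariski dense, and by Theorem \ref{main} they fall into finitely many Galois orbits over any number field. By Lemma \ref{zero}, each branch meets a given hypersurface only finitely often. Proposition \ref{key} now gives the following.
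\begin{enumerate}
\item[(A)] Let $k\geq1$ and let $L/K$ be finite. For all vertices $w$ of large level, $f^{-k}(w)$ has $m^k$ points, and its Galois group over $L(w)$ contains a normal subgroup of $W_k$ that acts non-trivially on the children of $w$.
\end{enumerate}
Such a subgroup induces at least $A_m$ on the children of $w$, and it contains $A_m^{m^{k-1}}$. Fix $r$ such that (A) holds with $k=2$ and $L=K$ at all levels $\geq r$.

\smallskip\noindent\textbf{Step 2: two distinct branches.} Let $(y_n)$ and $(y_n')$ be distinct branches over $\alpha$. We claim that the branch $(y_n,y_n')$ of $f\times f$ is Zariski dense.

The closure of a sufficiently late tail of the forward orbit of $\alpha$ is mapped onto itself by $f$, so its components are periodic. It has positive dimension, so it is $\PP^N$. The closure of $(y_n,y'_n)$ is invariant and contains $(\alpha,\alpha)$, so one of its components $Z$ contains the diagonal. By Lemma \ref{closure}, $Z$ is periodic. It is not the diagonal, since the two branches differ. Suppose that $\dim Z<2N$. Periodic points are Zariski dense in $\PP^N$ \cite[Theorem 5.1]{fakh1}, so the fiber of $Z$ over some periodic point of the first factor has dimension strictly between $0$ and $N$. An iterate of $f$ maps this fiber into itself, so one of its top-dimensional components is periodic. This contradiction proves the claim.

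Apply Proposition \ref{key} with $s=2$ and $k$ large. The normal closure of $\rho$ in $W_k\times W_k$ contains $A_m^{m^{k-1}}\times A_m^{m^{k-1}}$. By Proposition \ref{bootstrap}, the branch $(y_n,y_n')$ has degree $m^2$ at all large steps.

By Proposition \ref{char}, $(f\times f,(x,x'))$ is therefore eventually stable for all distinct $x,x'\in T_r$. So there is $u\geq r$ with the following property. If $z,z'\in T_u$ have different ancestors in $T_r$, then $G_{z,z'}$ is transitive on $f^{-i}(z)\times f^{-j}(z')$ for all $i=j$, and hence for all $i$ and $j$.

\smallskip\noindent\textbf{Step 3: one subtree.} Fix $x\in T_r$, and in this step count levels from $x$. We show by induction on $n$ that the elements of $G_x$ that fix $f^{-n}(x)$ pointwise induce at least $A_m^{m^n}$ on $f^{-(n+1)}(x)$. The case $n=0$ follows from (A).

Let $n\geq1$. Let $P$ be the group induced by $G_x$ on $f^{-(n+1)}(x)$, and let $M$ be the kernel of its action on level $n$. For $w$ of level $n-1$, the restriction of $M$ to $f^{-2}(w)$ is a subgroup of $S_m^m$. By (A), it is normalized by $A_m^m$ and by a group that is transitive on the $m$ factors. So it is either trivial or contains $A_m^m$. Since $P$ is transitive on level $n-1$, the same alternative holds for all $w$.

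Suppose that $M=1$, and let $y$ have level $n$. The stabilizer $P_y$ acts on the children of $y$ as $A_m$ or $S_m$, so it has a chief factor isomorphic to $A_m$. On the other hand, filter $P_y$ by the pointwise stabilizers of the levels. By the inductive hypothesis, the $j$th quotient, for $0\leq j<n$, lies between $A_{m-1}\times A_m^{m^j-1}$ and $S_{m-1}\times S_m^{m^j-1}$. The factors $A_m$ are indexed by the vertices that are not ancestors of $y$, and $P_y$ fixes none of these vertices. So every chief factor of $P_y$ of the form $A_m^e$ has $e>1$. This is a contradiction.

Thus the commutator subgroup of $M$ is a subdirect product in $A_m^{m^n}$. The partition of level $n$ given by Scott's lemma is $P$-invariant, and no block contains two siblings. Suppose that a block contains two vertices $y\neq y'$. By the inductive hypothesis, some element of $P$ fixes $y$ and moves $y'$ to a sibling, which then lies in the same block. So all blocks are singletons, and $M\supseteq A_m^{m^n}$.

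Steps 2 and 3 together give the following.
\begin{enumerate}
\item[(B)] If $y\neq y'$ are vertices of $T$ of levels at least $u$, and neither is an ancestor of the other, then $G_{y,y'}$ is transitive on $f^{-1}(y)\times f^{-1}(y')$.
\end{enumerate}

\smallskip\noindent\textbf{Step 4: the alternating groups.} Let $n\geq u$ be so large that (A) holds at level $n$ with $k=1$ and $L=K_u$. Fix $y\in T_n$. List the vertices other than $y$ of levels $u,\ldots,n$, in order of increasing level. Put $Q_0=G(u)\cap G_y$, and let $Q_i$ be the subgroup of $Q_0$ that fixes the children of the first $i$ vertices in the list. Then $Q_i$ is normal in $Q_{i-1}$. On the children of $y$, the group $Q_0$ induces at least $A_m$, so each $Q_i$ either induces at least $A_m$ or acts trivially. If the last $Q_i$ acts non-trivially, then $M_n$ contains the copy of $A_m$ at $y$.

Suppose instead that $Q_i$ is the first to act trivially. Let $y'$ be the $i$th vertex, and let $j$ be its level. It is not an ancestor of $y$, for then $Q_{i-1}/Q_i$ would embed in $S_{m-1}$. Let $P_1\subseteq P_2$ be the images of $Q_{i-1}$ and $G_{y,y'}$ in $\Sym(f^{-1}(y))\times\Sym(f^{-1}(y'))$. Since
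$$Q_{i-1}\trianglelefteq G(j)\cap G_y\trianglelefteq G_{y,y'},$$
the group $P_1$ is subnormal in $P_2$. The second projection is injective on $P_1$, and the image of the first contains $A_m$. So $[P_1,P_1]$ is a diagonal subgroup of $A_m\times A_m$. A diagonal subgroup is not subnormal in $A_m\times A_m$, and hence $[P_2,P_2]$ is diagonal too. As $\Aut(A_m)=S_m$, there is a unique bijection $f^{-1}(y)\to f^{-1}(y')$ that commutes with $[P_2,P_2]$. Its graph is preserved by $P_2$, contrary to (B).

We conclude that $M_n\supseteq A_m^{T_n}$ for all $n\geq u'$, for some $u'$.

\smallskip\noindent\textbf{Step 5: the signs.} Fix $k\geq1$, let $n$ be large, and let $w\in T_{n-k}$. Use (A) at depth $k+1$, and take the commutator of a suitable transposition with an element that moves a child of $w$. This gives $g\in G_w$ that acts on $f^{-(k+1)}(w)$ as a product of two transpositions. They are supported on the children of two vertices $y,y'\in T_n$, which descend from different children of $w$.

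Choose three children of $w$, including the one from which $y$ descends and excluding the one from which $y'$ descends. For each $j>n-k$ there is $a\in G$ that permutes these three cyclically and fixes all vertices of $T_j$ outside their subtrees. For $j=n-k+1$ this follows from Step 4. If $a$ works for $j$, then so does $a^4$, and $a^4$ is even on the children of each vertex of $T_j$ outside the three subtrees. By Step 4 we can correct $a^4$ by an element of $G(j)$, so that it works for $j+1$.

Take such an $a$ for $j=n+1$. The commutator $gag^{-1}a^{-1}$ acts on $T_{n+1}$ as a product of two transpositions, one at $y$ and one at $a(y)$. By Step 4, $G_w$ is transitive on the pairs of vertices of $T_n$ that descend from different children of $w$. Hence the image of $M_n$ in $\{\pm1\}^{T_n}$ contains every sign vector that is supported on $f^{-k}(w)$ and has product $1$. This is the first assertion of Theorem \ref{image}.

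For large $n$, the index of $M_n$ in $S_m^{T_n}$ is therefore at most $2^{\#T_n/m^k}$. Since $k$ is arbitrary, the limit formula follows.
\end{proof}

\subsection{Maps that satisfy the hypotheses}\label{existence}

Call $f$ \textit{simple} if, for some line in $\PP^N$, the inverse image of the line is a smooth connected curve and each point of the line has at least $m-1$ preimages. This condition holds on a dense Zariski open set of endomorphisms. Indeed, $N-1$ general forms of degree $d$ cut out a smooth connected curve, and two more define a Lefschetz pencil on it.

For a simple map the monodromy over the line is transitive and generated by transpositions, so $\Gamma_1=S_m$. The line meets every component of the branch hypersurface $\Br$ of $f$. So a general point of each component of $\Br$ has exactly $m-1$ preimages.

The other hypotheses of Theorem \ref{imagegeneral} involve all iterates of $f$. We secure them by a congruence at a second prime. Let $N\geq2$, let $H=\{x_0=0\}$, and identify the complement of $H$ with affine space.

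\begin{lemma}\label{model}
There is an endomorphism $h=(h_0:\cdots:h_N)$ of degree $d$ over $K$ with the following properties.
\begin{enumerate}
\item The forms $h_1,\ldots,h_N$ have $m$ distinct common zeros $a_1,\ldots,a_m$. None lies on $H$, and any $N+1$ of them span $\PP^N$.
\item Let $J_i$ be the Jacobian matrix of $(h_1/h_0,\ldots,h_N/h_0)$ at $a_i$. For $i\neq j$ and $l\neq l'$, the vector $J_i(a_j-a_i)$ is not parallel to $a_l-a_{l'}$.
\item Let $g=(h_1:\cdots:h_N)|_H$, viewed as an endomorphism of $H$. Let $\Theta$ be the set of $x\in H$ that are critical for $h$ or have the same image under $h$ as another point of $H$. Then $\Theta$ is a proper closed subset of $H$, and among any $N^2$ consecutive terms of an orbit of $g$, at most $N-1$ lie in $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a simple map. A general fiber spans $\PP^N$, as in the proof of Lemma \ref{zero}. Since the monodromy group is $S_m$, any $N+1$ points of a general fiber then span $\PP^N$. Choose coordinates on the target so that such a fiber lies over $(1:0:\cdots:0)$. Choose coordinates on the source so that $H$ misses this fiber and contains exactly one point of some other unramified fiber. Then (1) holds and $\Theta\neq H$. The set $\Theta$ is closed, by semicontinuity of the length of the fibers of $h|_H$.

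Now replace $(h_1,\ldots,h_N)$ by $A(h_1,\ldots,h_N)$, with $A\in\GL_N(K)$. This leaves the $a_i$ and $\Theta$ unchanged, and replaces $J_i$ by $AJ_i$ and $g$ by $Ag$. Condition (2) holds for general $A$. The last condition in (3) is Zariski open in $A$, so it is enough to satisfy it with one complex matrix.

Take general coordinate systems $y_0,\ldots,y_{N-1}$ and $z_0,\ldots,z_{N-1}$ on $H$, and define $A_t$ by $z_i(A_tx)=t^iy_i(x)$. Put $E_i=\{y_0=\cdots=y_{i-1}=0\}$ and $E_i'=\{z_{i+1}=\cdots=z_{N-1}=0\}$. As $t\to0$, the graphs of $A_t$ accumulate only on $\bigcup_{i=0}^{N-1}E_i\times E_i'$.

Suppose that the condition fails for every $A_t$. Extend an offending orbit segment by one step at each end, and pass to a limit. We obtain points $x^{(-1)},\ldots,x^{(N^2)}$ of $H$ and indices $i_j$ such that
$$x^{(j)}\in E'_{i_{j-1}}\cap g^{-1}(E_{i_j})\qquad(0\leq j<N^2),$$
with $x^{(j)}\in\Theta$ for at least $N$ of these $j$. The set $g^{-1}(E_i)$ has codimension $i$ in $H$, and its intersection with $\Theta$ has codimension at least $i+1$. Also $E'_{i'}$ is a general linear space of dimension $i'$. So $i_j\leq i_{j-1}$, with strict inequality when $x^{(j)}\in\Theta$. Since the indices lie between $0$ and $N-1$, this is a contradiction.
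\end{proof}

For all but finitely many primes $\q$, the map $h$ has good reduction, and its reduction has the properties listed in Lemma \ref{model}. Fix such a prime, and let $\varpi$ now be a uniformizer of $K_\q$. Let $\mathcal U_\q$ be the set of maps
$$f=(\varpi h_0':h_1':\cdots:h_N'),\qquad h_i'\equiv h_i\pmod\q.$$
This is a non-empty $\q$-adically open set of endomorphisms.

\begin{proposition}\label{open}
Let $N\geq2$ and $f\in\mathcal U_\q$. Then $f$ has no periodic subvariety $Z$ with $0<\dim Z<N$. If $f$ is also simple, then $\Gamma_k=W_k$ for all $k$.
\end{proposition}

\begin{proof}
We work over $\C_\q$. In this proof $a_i$, $J_i$, $g$ and $\Theta$ refer to the reduction of $h$. Let $B$ be the closed unit polydisc in affine space, and let $U=\PP^N\setminus B$ be the set of points that reduce into $H$. Then $f(U)\subset U$, and on $U$ the map $f$ reduces to $g$.

The map $f$ has the same fibers as $(h_0':\cdots:h'_N)$, which is injective on each residue class that is not critical for its reduction. Hence
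\begin{equation}\label{inj}
\text{if $x,x'\in U$, $f(x)=f(x')$, and $x$ does not reduce into $\Theta$, then $x=x'$.}
\end{equation}
By Hensel's lemma, $f^{-1}(B)$ is a union of $m$ closed balls $B_i\subset B$ of radius $|\varpi|$, where $B_i$ reduces to $a_i$. Each is mapped bijectively onto $B$. For $x,x'\in B_i$ we have
\begin{equation}\label{similar}
f(x)-f(x')=\varpi^{-1}J(x-x')\quad\text{for some integral matrix $J$ that reduces to $J_i$.}
\end{equation}
In particular $\Br\subset U$.

Let $Z$ be a periodic subvariety of period $r$ and dimension $e$, with $0<e<N$. Let $Z^*$ be the union of its cycle. The restriction of $f^r$ to $Z$ has degree $d^{er}$. Below we use that a non-empty analytically open subset of an irreducible variety is Zariski dense.

\smallskip\noindent\textbf{Case 1}: $Z^*\subset U$. If $f$ has degree greater than one on $f^j(Z)$, then by \eqref{inj} all of $f^j(Z)$ reduces into $\Theta$. Follow the orbit of one point of $Z$ and apply Lemma \ref{model}(3). We see that this happens for at most $N-1$ out of any $N^2$ consecutive values of $j$. The degree at each step is at most $m$. After $rN^2$ steps we obtain $d^{erN^2}\leq d^{rN(N-1)}$, which is false.

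\smallskip\noindent\textbf{Case 2}: $Z^*$ meets $B$. We may assume that $Z$ does. For a word $\omega$ of length $n$ in the letters $1,\ldots,m$, let $B_\omega$ be the set of points whose first $n$ iterates, starting with the point itself, visit the balls named by $\omega$. It is a ball of radius $|\varpi|^n$, which $f^n$ maps bijectively onto $B$. Each infinite word determines a point of $B$. Let $\Sigma$ be the subshift of those infinite words whose point lies in $Z^*$.

Call $\omega$ \textit{admissible} if $B_\omega$ meets $Z^*$. Subwords of admissible words are admissible. A general point of $Z\cap B$ has $d^{ern}$ preimages in $Z$ under $f^{rn}$, so there are at least that many admissible words of length $rn$. By compactness, for each $j$ there is $j'$ such that the first $j$ letters of any admissible word of length $j'$ occur in $\Sigma$. It follows that $\Sigma$ has entropy at least $e\log d$. Give $\Sigma$ the metric in which cylinders of length $n$ have diameter $\exp(-n)$. By a theorem of Furstenberg \cite[Proposition III.1]{furst}, its Hausdorff dimension equals its entropy.

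We now show that this dimension is smaller. Write $Z^*$ as a finite union of smooth locally closed subvarieties $Y$, each of dimension at most $e$. A point of $\Sigma\cap Y$ lies in a ball $B_{\omega_0}$ so small that the directions of all chords of $Y\cap B_{\omega_0}$ reduce into the reduction $\Lambda$ of the tangent space at that point. Let $\omega$ be a word of length $n$ that extends $\omega_0$, and let $J_\omega$ be the corresponding product of the $J_i$. By \eqref{similar}, the reduction of $f^n(Y\cap B_\omega)$ lies in one translate of $J_\omega\Lambda$. By Lemma \ref{model}(1), at most $e+1$ of the balls $B_{\omega i}$ meet $Y$. So $\Sigma\cap Y\cap B_{\omega_0}$ has dimension at most $\log(e+1)$, which is less than $e\log d$ unless $(d,e)=(2,1)$.

In that last case, suppose that $B_{\omega i}$ and $B_{\omega j}$ both meet $Y$, with $i\neq j$. Then $J_\omega\Lambda$ is spanned by $a_j-a_i$. By Lemma \ref{model}(2), at most one of the balls $B_{\omega il}$ meets $Y$. So the dimension is at most $\frac12\log2$. Countably many sets $\Sigma\cap Y\cap B_{\omega_0}$ cover $\Sigma$, and we have a contradiction in every case.

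\smallskip

It remains to compute $\Gamma_k$ when $f$ is simple. An irreducible hypersurface contained in $U$ reduces onto $H$. By \eqref{inj}, $f$ maps it birationally to its image, and so multiplies its degree by $d^{N-1}>1$. Let $Y$ be a component of $\Br$ of largest degree. Then $f^i(Y)\not\subset\Br$ for $i\geq1$. Given $k\geq2$, we can thus choose $b\in Y$ such that
\begin{itemize}
\item $b$ has exactly $m-1$ preimages under $f$;
\item $f^i(b)\notin\Br$ for $1\leq i\leq k-1$;
\item $f^i(b)$ does not reduce into $\Theta$ for $0\leq i\leq k-2$.
\end{itemize}
Suppose that $f^{k-1}(b)=f^j(b')$, with $b'\in\Br$ and $0\leq j\leq k-1$. Applying \eqref{inj} $j$ times gives $b'=f^{k-1-j}(b)$. Hence $j=k-1$ and $b'=b$. So the fiber of $f^k$ over $f^{k-1}(b)$ has exactly $m^k-1$ points, and the local monodromy there is a transposition of two siblings.

The group $\Gamma_k$ is transitive on level $k-1$, and the stabilizer of a vertex of that level acts on its children as $\Gamma_1=S_m$. The conjugates of our transposition therefore generate $S_m^{m^{k-1}}$. By induction, $\Gamma_k=W_k$.
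\end{proof}

\begin{proof}[Proofs of Theorems \ref{proportion} and \ref{image}]
Choose a prime $\p\nmid d$, different from $\q$ if $N\geq2$. Let $\mathcal E$ be the set of simple endomorphisms over $K$ that have power reduction at $\p$ and, if $N\geq2$, lie in $\mathcal U_\q$. It is defined by non-empty open conditions at one or two primes, together with a condition that holds on a dense Zariski open set. The rational points of a projective space, ordered by height, equidistribute in its adelic points \cite{peyre}. So $\mathcal E$ has positive lower density.

Each $f\in\mathcal E$ has $\Gamma_1=S_m$, so it is indecomposable. Its only proper periodic subvarieties are periodic points: this is trivial for $N=1$, and is Proposition \ref{open} for $N\geq2$. Theorem \ref{proportion} now follows from Theorem \ref{main}.

If $N\geq2$ and $(N,d)\neq(2,2)$, then $m\geq8$. By Proposition \ref{open}, each $f\in\mathcal E$ satisfies the hypotheses of Theorem \ref{imagegeneral} over every finite extension of $K$. This proves Theorem \ref{image}.
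\end{proof}

\end{document}
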